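# Exact first passage asymptotics of multi-dimensional fractional Brownian motion and consequences for reaction kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional Brownian motion (FBM) is the standard Gaussian model of diffusion with memory, but its first passage laws in more than one dimension have rested largely on conjectures and approximations. Here we embed FBM, in logarithmic time, in a Markov process with a compact propagator. We prove that the survival probability in any cone is a pure power law up to an algebraically small correction. The wedge exponent conjectured by Jeon, Chechkin and Metzler is shown to be incorrect for every anomalous diffusion exponent $\alpha\neq1$. In a narrow wedge of angle $\Theta$ the true exponent grows as $\Theta^{-2/(1+\alpha)}$, and for three reacting particles it tends to 4 instead of 3 as $\alpha\to0$. For the search of a spherical target we prove that the pseudo-Markovian scaling laws are exact in the compact, marginal and non-compact regimes.

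## 1. Introduction

Tracers in crowded and viscoelastic media often have a mean squared displacement proportional to $t^\alpha$ with $\alpha\ne1$. FBM describes such motion through long-ranged correlations of its increments. Its Hurst index is $H=\alpha/2$ and its walk dimension is $d_w=1/H$. Reactions of FBM particles are controlled by the survival probability $S(t)$, the probability that an absorbing set has not been reached by time $t$. Because of the memory, $S(t)$ cannot be obtained from a diffusion equation for the position.

The one-dimensional problem is now well understood. Molchan proved $S(t)=t^{H-1+o(1)}$ on the half-line [1], and sharper bounds followed [2]. Mönch recently obtained $S(t)\sim Ct^{H-1}$ for $H<1/2$ [3]. Hashorva and Novikov extended this to all $H$, with relative error $O(t^{-\min(H,1-H)})$ [4].

In higher dimensions Jeon, Chechkin and Metzler made two predictions [5, 6]. For a planar wedge of angle $\Theta$ they conjectured

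$$S(t)\simeq t^{-\pi(2-\alpha)/(2\Theta)}.\tag{1}$$

For a target in $d$ dimensions their pseudo-Markovian approximation gave

$$S(t)\simeq t^{dH-1}\ \ (dH<1),\qquad S(t)\simeq\frac1{\ln t}\ \ (dH=1),\qquad S(t)-S(\infty)\simeq t^{1-dH}\ \ (dH>1).\tag{2}$$

Their simulations departed from Eq. (2) in $d=3$, and they left the discrepancy open.

Aurzada and Lifshits later solved the exit problem for parabolic domains [7]. For cones they bounded $S(t)$ between two powers and conjectured that an exponent exists. The target exponent $1-dH$ is supported by scaling arguments, and there is an approximate theory of the amplitude [8, 9]. A rigorous counterpart is known for the local time in $d=1$ [10]. To our knowledge Eq. (2) has not been proved for $d\ge2$ and $\alpha\neq1$.

In this paper we prove a sharp power law in every cone, disprove Eq. (1), and prove Eq. (2) with convergent amplitudes. In Sec. 2 we construct a Markovian embedding of FBM, which we apply to cones in Sec. 3. The wedge exponent and the target problem are treated in Sec. 4, and we conclude in Sec. 5.

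## 2. Fractional Brownian motion

Let $B(t)$, $t\in\mathbb R$, have $d$ independent centred Gaussian components with covariance $\frac12(|t|^{2H}+|u|^{2H}-|t-u|^{2H})$, where $0<H<1$. The particle position is $\mathbf x(t)=x+B(t)$, with law $\mathbb P_x$. The symbol $\sim$ means that a ratio tends to one, and $c,C$ are positive constants that may change from line to line.

### 2.1. Gaussian estimates

We use the following known results. Here $W$ is a centred Gaussian process and $\|f\|$ is the Cameron–Martin norm of a shift $f$.

**(G1)** If $\|f\|<\infty$, the laws of $W$ and $W+f$ are equivalent. For symmetric $A$ one has $\mathbb P(W-f\in A)\ge e^{-\|f\|^2/2}\,\mathbb P(W\in A)$ [11].

**(G2)** Let $A,A'$ be closed, convex and symmetric. Then $\mathbb P(W+f\in A)\le\mathbb P(W\in A)$ for every $f$ (Anderson's inequality [11]). Also $\mathbb P(W\in A\cap A')\ge\mathbb P(W\in A)\,\mathbb P(W\in A')$ (Royen's inequality [12]).

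**(G3)** If $F(W)$ changes by at most $\sigma\|f\|$ under every shift $f$, then $\mathbb E e^{\beta(F-\mathbb EF)}\le e^{\beta^2\sigma^2/2}$ for all real $\beta$ [11]. A linear functional with standard deviation $\sigma$ changes by at most $\sigma\|f\|$.

**(G4)** For $t,u\ge0$, $B(t+u)$ is the sum of a function of the driving noise up to time $t$ and an independent Riemann–Liouville process $R(u)$, which is $H$-self-similar [13]. There is a constant $\kappa\in(0,\infty)$, depending on $H$, such that [14]

$$-\ln\mathbb P\Big(\sup_{[0,1]}|B_1|\le w\Big)\sim-\ln\mathbb P\Big(\sup_{[0,1]}|R_1|\le w\Big)\sim\kappa w^{-1/H},\qquad w\to0.$$

### 2.2. Markovian embedding in logarithmic time

The Lamperti transform $X(s)=e^{-Hs}B(e^s)$ is stationary. Each component has covariance

$$r(s)=\tfrac12e^{-H|s|}+\tfrac12e^{H|s|}\big[1-(1-e^{-|s|})^{2H}\big].\tag{3}$$

Let $Y_0,Y_1,\dots$ be independent stationary Ornstein–Uhlenbeck processes in $\mathbb R^d$, whose components are independent with covariance $e^{-\lambda_j|s|}$. We choose $\lambda_0=H$ and $\lambda_j=j-H$ for $j\ge1$.

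For $H\le1/2$, the binomial expansion of Eq. (3) shows that we may take

$$X=\frac{Y_0}{\sqrt2}+\sum_{j\ge1}a_jY_j,\qquad a_j^2=\frac{(-1)^{j+1}}2\binom{2H}j\ge0.\tag{4}$$

In this case we put $Z=(Y_0,Y_1,\dots)$.

For $H>1/2$, the covariance of $B_1$ is the double integral of $H(2H-1)|u-u'|^{2H-2}$. With $u=e^v$ and $u'=e^{v'}$,

$$|u-u'|^{2H-2}\,uu'=e^{H(v+v')}e^{-(1-H)|v-v'|}\big(1-e^{-|v-v'|}\big)^{2H-2}.$$

Expanding the last factor shows that we may take

$$X(s)=\sum_{j\ge1}b_j\int_{-\infty}^se^{-H(s-v)}Y_j(v)\,dv,\qquad b_j^2=H(2H-1)(-1)^{j-1}\binom{2H-2}{j-1}>0.\tag{5}$$

In this case we put $Z=(X,Y_1,Y_2,\dots)$.

Both series converge in mean square. In both cases $Z(u)$, for $u>s$, is a linear function of $Z(s)$ plus noise independent of the past. Thus $Z$ is a stationary Markov process, and $X(s)$ is a function of $Z(s)$. We call its stationary law $\mu$. For $H\le1/2$ it is reversible. The representations also show that $r$ is positive and decreases with $|s|$.

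Ornstein–Uhlenbeck representations of FBM in ordinary time go back to Carmona and Coutin [15] and involve a continuum of rates. The discrete exponential series for $r$ also appears in Ref. [4]. It is the discreteness of the rates that gives compactness below.

### 2.3. Properties of the embedding

**(P1) Transition density.** There is $s_0$ such that, for $s\ge s_0$, the pair $(Z(0),Z(s))$ has an almost everywhere positive density in $L^2(\mu\otimes\mu)$. For $H\le1/2$ every $s>0$ is allowed.

To see this, let $\rho_i$ be the canonical correlations of the pair. If all $\rho_i<1$ and $\sum\rho_i^2<\infty$, the density is a convergent product of bivariate Gaussian kernels. It is positive and has squared norm $\prod(1-\rho_i^2)^{-1}$. For $H\le1/2$ the $\rho_i$ are the numbers $e^{-\lambda_js}$, each repeated $d$ times.

For $H>1/2$, complete the components of the $Y_j$ to an orthonormal basis of the linear span of $Z$ by a vector $\xi$. This is the normalised part of $X$ orthogonal to the $Y_j$ at the same time. That part is nonzero because the first integral in Eq. (5) is not a function of $Y_1(s)$. Then

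$$\sum_i\rho_i^2=d\sum_{j\ge1}e^{-2\lambda_js}+\mathbb E\big|\mathbb E[\xi(s)\mid Z(0)]\big|^2.$$

This tends to zero as $s\to\infty$, since $\xi(s)$ is a square-integrable linear functional of the white noises that drive the $Y_j$.

**(P2) Initial position.** The Lamperti transform of $x+B$ is $X^x(s)=X(s)+xe^{-Hs}$. Define $Z^x$ by adding $\sqrt2xe^{-Hs}$ to $Y_0$ if $H\le1/2$, and $xe^{-Hs}$ to $X$ if $H>1/2$. The added term solves the noise-free evolution equation, so $Z^x$ has the same transition law as $Z$. The density of $Z^x(s)$ with respect to $\mu$ is

$$p=e^{z\cdot\xi-|z|^2/2},\qquad z=c_Hxe^{-Hs},$$

where $c_H$ is a constant and $\xi=Y_0$ if $H\le1/2$. For any event $A$, the measure $\mathbb P(A,\,Z^x(s)\in\cdot)$ has a density $\psi\le p$. The Cauchy–Schwarz inequality gives

$$\int\psi^2d\mu\le\Big(\int\psi\,d\mu\int p^3d\mu\Big)^{1/2}=\mathbb P(A)^{1/2}e^{3|z|^2/2}.\tag{6}$$

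**(P3) Steering.** Let $D\subset\mathbb R^d$ be open and connected, and put $D_s=e^{-Hs}D$. Let $A$ be an event of positive probability, determined by $Z^x$ outside $(s_1,s_2)$, on which $X^x(s_1)\in D_{s_1}$ and $X^x(s_2)\in D_{s_2}$. Then, with positive probability, $A$ occurs and $X^x(s)\in D_s$ throughout $[s_1,s_2]$.

Indeed, take $f$ smooth and supported in $(s_1,s_2)$. Shift $Y_0$ by $\sqrt2f$ if $H\le1/2$, and $Y_1$ by $(f'+Hf)/b_1$ if $H>1/2$. This Cameron–Martin shift adds $f$ to $X^x$ and leaves $Z^x$ unchanged outside $(s_1,s_2)$. Since $D$ is open and connected, each continuous path with admissible endpoints is moved into the domain by some $f$ from a fixed countable dense family. One such $f$ therefore succeeds on a subset of $A$ of positive probability, and (G1) gives the claim.

## 3. First passage theory

### 3.1. Propagator with absorbing boundaries

For $D$ open and connected and $x\in D$, let

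$$S(t;x)=\mathbb P_x\big(\mathbf x(u)\in D\text{ for }0\le u\le t\big).$$

On $L^2(\mu)$, with scalar product $(\cdot,\cdot)$, define

$$(G_{s,u}f)(Z(s))=\mathbb E\big[f(Z(u));\ X(v)\in D_v\text{ for }s\le v\le u\ \big|\ Z(s)\big].$$

These operators are contractions, preserve positivity, and satisfy $G_{s,u}G_{u,w}=G_{s,w}$. Let $\Omega_s$ be the set of states with $X\in D_s$. For $u-s\ge s_0$, (P1) shows that $G_{s,u}$ has a square-integrable kernel. By (P1) and (P3), the kernel is positive almost everywhere on $\Omega_s\times\Omega_u$. It vanishes elsewhere.

Let $\psi_{x,m}$ be the density in (P2) at $s=m$, for the event of survival up to time $e^m$. It lies in $L^2(\mu)$ and is supported in $\Omega_m$. It is nonzero because $B$ stays in any small ball with positive probability. The Markov property yields

$$S(t;x)=(\psi_{x,m},G_{m,\ln t}1),\qquad t\ge e^m.\tag{7}$$

### 3.2. Exact result for FBM in a cone

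**Result 1.** *Let $D\subset\mathbb R^d$ be an open connected cone with apex at the origin, and let $0<H<1$. There are $\gamma\ge0$, $\delta>0$ and a function $h:D\to(0,\infty)$ such that, for each $x\in D$,*

$$S(t;x)=h(x)\,t^{-\gamma}\big[1+O(t^{-\delta})\big].\tag{8}$$

*Moreover $h(cx)=c^{\gamma/H}h(x)$ for $c>0$, and*

$$\gamma=-\lim_{N\to\infty}N^{-1}\ln\mathbb P\big(X(s)\in D\text{ for }0\le s\le N\big).\tag{9}$$

*Proof.* For a cone $D_s=D$, so $P_s=G_{0,s}$ is a semigroup on $L^2(\Omega_0,\mu)$. We apply Jentzsch's theorem [16, Theorem V.6.6]. It states that a compact integral operator with almost everywhere positive kernel has a simple positive eigenvalue exceeding the modulus of all others. The corresponding right and left eigenfunctions $\phi,\phi^*$ are almost everywhere positive. We use this for $P_{s_0}$ and normalise $(\phi^*,\phi)=1$.

Every $P_s$ commutes with $P_{s_0}$, so $\phi$ and $\phi^*$ are its right and left eigenfunctions, with a common eigenvalue. This eigenvalue is multiplicative in $s$ and lies in $(0,1]$, so it equals $e^{-\gamma s}$. Writing $s=ns_0+v$ with $0\le v<s_0$, the spectral gap of $P_{s_0}$ gives

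$$\big\|e^{\gamma s}P_s-\phi\,(\phi^*,\cdot)\big\|\le Ce^{-\delta s}.$$

Equation (7) with $m=0$ now gives Eq. (8), with $h(x)=(\psi_{x,0},\phi)(\phi^*,1)>0$. The same estimate for $(1,P_N1)$ gives Eq. (9). The homogeneity of $h$ follows from $S(t;cx)=S(c^{-1/H}t;x)$. ∎

For $H\le1/2$ the $P_s$ are commuting, compact and self-adjoint for all $s>0$. Expanding Eq. (7) in their common eigenbasis gives a convergent series $S(t;x)=\sum_ih_i(x)t^{-\gamma_i}$ for $t>1$. It can be differentiated termwise, so for $\gamma>0$ the first passage time density obeys $\wp(t)\sim\gamma h(x)t^{-1-\gamma}$.

Result 1 proves, in sharper form, the conjecture of Ref. [7] for cones. On the half-line $\gamma=1-H$ by Ref. [1], and we recover the asymptotics of Refs. [3, 4], though without the explicit $\delta$ of Ref. [4]. Principal eigenvalues are a familiar route to persistence exponents of Markov processes [17]. The authors of Ref. [4] also mention an operator approach, which they do not present.

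## 4. Diffusion-limited reaction of FBM particles

### 4.1. Few-body reactions in one-dimensional space

Three particles on a line avoid each other as long as an associated planar FBM stays in a wedge [5, 6]. We write $\gamma(\Theta)$ for the exponent in Eq. (8) for a wedge of angle $\Theta$, and evaluate it in two limits.

#### 4.1.1. Case I: Narrow wedges

Integration of Eq. (3) by parts gives

$$\Sigma:=\int_{-\infty}^\infty r(s)\,ds=\frac{2\,\Gamma(1-H)\,\Gamma(2H)}{\Gamma(1+H)}.$$

**Result 2.** *For every $0<\alpha<2$, as $\Theta\to0$,*

$$\gamma(\Theta)\sim\frac{1+\alpha}{2\Sigma}\Big(\frac{2\kappa\Sigma}{\alpha}\Big)^{\alpha/(1+\alpha)}\Big(\frac2\Theta\Big)^{2/(1+\alpha)}.\tag{10}$$

The proof balances a large deviation along the axis against a small deviation across it. This idea, and the block estimate in the second half of the proof, come from the treatment of parabolic domains in Ref. [7]. The width dependence found there for $|y_2|^p\lesssim y_1$, $p>1$, formally gives the power in Eq. (10) at $p=1$.

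*Proof.* The wedge is $|y_2|<\epsilon y_1$ with $\epsilon=\tan(\Theta/2)$. Define

$$\Phi(A,\Sigma)=\min_{y>0}\Big[\frac{y^2}{2\Sigma}+Ay^{-1/H}\Big]=\frac{1+2H}{2\Sigma}\,y_*^2,\qquad y_*=\Big(\frac{A\Sigma}H\Big)^{H/(1+2H)}.$$

The claim is $\gamma\sim\Phi(\kappa\epsilon^{-1/H},\Sigma)$. For this value of $A$ we have $y_*\to\infty$ and $\epsilon y_*\to0$ as $\epsilon\to0$. Fix $\ell,\eta\in(0,1)$, and divide $[0,N]$, with $N=n\ell$, into blocks $I_j=[j\ell,(j+1)\ell]$.

*Upper bound on $\gamma$.* Survival is ensured by the independent events $X_1>y$ and $|X_2|\le\epsilon y$ on $[0,N]$. For $L=L(\eta)$ large, the function

$$f(s)=\frac{(1+\eta)(y+2)}\Sigma\int_{-L}^{N+L}r(s-v)\,dv$$

is at least $y+2$ on $[0,N]$. It satisfies $\|f\|^2\le(1+\eta)^2(y+2)^2(N+2L)/\Sigma$. By (G1) and (G2),

$$\mathbb P(X_1>y\text{ on }[0,N])\ge\mathbb P(|X_1-f|\le1\text{ on }[0,N])\ge e^{-\|f\|^2/2-C(N+1)}.$$

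For the transverse component, (G2) factorises the lower bound over the blocks. On a single block it gives

$$\mathbb P\Big(\sup_{I_0}|X_2|\le w\Big)\ge\mathbb P\big(|B_2(1)|\le\eta w\big)\;\mathbb P\Big(\sup_{[0,e^\ell-1]}|B_2|\le(1-\eta)w\Big).$$

With $y=y_*$, (G4) and Eq. (9) yield, as $\epsilon\to0$,

$$\gamma\le\frac{(1+\eta)^2(y_*+2)^2}{2\Sigma}+C+[1+o(1)]\,\frac{e^\ell-1}\ell\,\kappa\,[(1-\eta)\epsilon y_*]^{-1/H}.$$

Letting $\epsilon\to0$ and then $\eta,\ell\to0$ gives $\limsup\gamma/\Phi\le1$.

*Lower bound on $\gamma$.* Let $M_j=\sup_{I_j}X_1$ and $\bar M=n^{-1}\sum_jM_j$. Survival requires $M_j>0$ and $\sup_{I_j}|X_2|\le\epsilon M_j$ for every $j$. Condition on $X_1$ and on the noise driving $B_2$ up to time $e^{j\ell}$. By (G4) and Anderson's inequality, the $j$th requirement has conditional probability at most

$$\mathbb P\Big(\sup_{[0,1]}|R_1|\le\frac{\epsilon M_j}{(1-e^{-\ell})^H}\Big)\le C_\eta\,e^{-\ell AM_j^{-1/H}},\qquad A=(1-\eta)\frac{1-e^{-\ell}}\ell\,\kappa\epsilon^{-1/H}.$$

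Iterating and using convexity, the probability in Eq. (9) is at most $C_\eta^n\,\mathbb E[e^{-NA\bar M^{-1/H}};\bar M>0]$.

For any points $s_j\in I_j$, positivity and monotonicity of $r$ give $\sum_jr(s_i-s_j)\le3+\Sigma/\ell$. Hence (G3) applies to $\bar M$ with $\sigma^2=\Sigma'/N$, where $\Sigma'=\Sigma+3\ell$. Let $y$ be the minimiser in $\Phi(A,\Sigma')$. The tangent to the convex function $Az^{-1/H}$ at $y$ gives

$$A\bar M^{-1/H}\ge Ay^{-1/H}-(\bar M-y)\,y/\Sigma'.$$

Applying (G3) with $\beta=Ny/\Sigma'$, we obtain

$$\gamma\ge\Phi(A,\Sigma')-y\,\mathbb EM_0/\Sigma'-\ell^{-1}\ln C_\eta.$$

The first term is of order $y^2$ and dominates as $\epsilon\to0$. Letting $\eta,\ell\to0$ afterwards completes the proof. ∎

For Brownian motion $\Sigma=4$ and $\kappa=\pi^2/8$, and Eq. (10) gives the classical value $\pi/(2\Theta)$. For every other $\alpha$ the power of $\Theta$ differs from that in Eq. (1). In sufficiently narrow wedges the conjectured exponent is therefore too small for subdiffusion and too large for superdiffusion.

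#### 4.1.2. Case II: Strong subdiffusion

**Result 3.** *Let $D=\{y:n_i\cdot y>0,\ i=1,\dots,\nu\}$ be nonempty, with unit vectors $n_i$. Then*

$$\lim_{H\to0}\gamma=\gamma_*:=\min\{|y|^2:n_i\cdot y\ge1\text{ for all }i\}.\tag{11}$$

*Proof.* Take $H\le1/4$. Constants in this proof do not depend on $H$. Write Eq. (4) as $X=Y_0/\sqrt2+\tilde X$. The covariance of $\tilde X_1$ lies between $0$ and $e^{-|s|/2}$. Put $m_H=\mathbb E\sup_{[0,1]}\tilde X_1$. By the Kuhn–Tucker conditions, the minimiser in Eq. (11) is $y^*=\sum_iw_in_i$, with $w_i\ge0$ and $\sum_iw_i=|y^*|^2=\gamma_*$.

For integers $0\le j<N$, let $s_{ij}$ be the first maximiser of $-n_i\cdot\tilde X$ on $[j,j+1]$. Survival on $[0,N]$ implies $W>\Xi$, where

$$W=\frac1{\sqrt2}\sum_{i,j}w_i\,n_i\cdot Y_0(s_{ij}),\qquad\Xi=-\sum_{i,j}w_i\,n_i\cdot\tilde X(s_{ij}).$$

The variable $\Xi$ has mean $Nm_H\gamma_*$ and satisfies (G3) with $\sigma^2\le CN$. Given $\tilde X$, the variable $W$ is centred Gaussian. Since $e^{-H|s_{ij}-s_{i'j'}|}=e^{-H|j-j'|}[1+O(H)]$, its variance is at most

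$$\tfrac12(\gamma_*+CH)\sum_{j,j'}e^{-H|j-j'|}\le N(\gamma_*/H+C).$$

We bound $\mathbb P(W>\Xi)$ by $\mathbb Ee^{\beta(W-\Xi)}$ and optimise over $\beta>0$. This gives

$$\gamma\ge\frac{Hm_H^2}2\,\frac{\gamma_*}{1+CH}.\tag{12}$$

For the opposite bound, put $\omega=H^{-1/4}$. Since $\mathbb E\sup_{[0,1]}X_1\le m_H+C$, (G3) gives $\mathbb P(\sup_{[0,1]}|X_1|\le m_H+\omega)\to1$ as $H\to0$. By (G2), all $|n_i\cdot X|$ stay below $m_H+\omega$ on $[0,N]$ with probability at least $e^{-N\varepsilon_H}$, where $\varepsilon_H\to0$.

Adding the constant $(m_H+\omega+1)y^*$ moves every such path into $D$. Realised through $Y_0$ on $[0,N]$, this shift has squared norm $2(m_H+\omega+1)^2\gamma_*(1+HN/2)$. By (G1),

$$\gamma\le\tfrac12H(m_H+\omega+1)^2\gamma_*+\varepsilon_H.\tag{13}$$

For the half-line $\gamma_*=1$ and $\gamma=1-H$ [1]. Equations (12) and (13) then force $Hm_H^2\to2$. Inserting this into the same two bounds for general $D$ proves Eq. (11). ∎

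#### 4.1.3. Reaction kinetics

For a wedge with $\Theta\le\pi$, Eq. (11) reads

$$\lim_{\alpha\to0}\gamma(\Theta)=\frac1{\sin^2(\Theta/2)},\tag{14}$$

whereas Eq. (1) gives $\pi/\Theta$. The function $\sin^2(\Theta/2)-\Theta/\pi$ vanishes at $0$, $\pi/2$ and $\pi$, and is strictly convex and then strictly concave between these points. Thus the two expressions agree only at $\pi/2$ and $\pi$, the angles to which the conjecture was fitted. At every other angle below $\pi$, Eq. (1) fails for all sufficiently small $\alpha$. Three consequences follow.

(1) Three identical particles correspond to $\Theta=\pi/3$. Their survival exponent tends to 4 as $\alpha\to0$, while the prediction $3(2-\alpha)/2$ of Ref. [6] tends to 3.

(2) For $n$ identical particles the faces have normals $(e_{i+1}-e_i)/\sqrt2$, and the minimiser in Eq. (11) is equally spaced with gaps $\sqrt2$. The probability of no encounter obeys Eq. (8), with $\gamma\to n(n^2-1)/6$ as $\alpha\to0$.

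(3) If the middle particle has $\varrho$ times the diffusivity of its two neighbours, then $\cos\Theta=\varrho/(1+\varrho)$ [6]. By Eq. (10), the exponent grows as $\varrho^{1/(1+\alpha)}$ for large $\varrho$, rather than as $\varrho^{1/2}$.

### 4.2. Target search and many-body reactions in $d$ dimensions

Let $d\ge2$, and let the target $\mathcal K$ be the closed ball of radius $a$ about the origin. We take $a>0$, and also allow $a=0$ when $dH<1$. With $|\cdot|$ denoting volume, the mean volume swept by the particle is

$$V(t)=\mathbb E\big|B[0,t]+\mathcal K\big|=\int dx\;\mathbb P_x(\text{visit to }\mathcal K\text{ during }[0,t]).$$

In a Poisson gas of independent FBM particles of density $n_0$, the target survives with probability $e^{-n_0V(t)}$. Thus $k(t)=V(t)-V(t-1)$ is the reaction rate coefficient, averaged over unit time.

**Result 4.** *Let $|x|>a$. There are constants $h(x)\in(0,\infty)$, depending also on $a$, $d$ and $H$, such that*

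$$S(t;x)\sim h(x)\,t^{dH-1},\qquad k(t)\sim dH\,v\,t^{dH-1}\qquad(dH<1),\tag{15}$$

$$S(t;x)\sim\frac{h(x)}{\ln t},\qquad k(t)\sim\frac{(2\pi)^{d/2}}{\ln t}\qquad(dH=1),\tag{16}$$

*where $v=\mathbb E|B[0,1]|>0$. For $dH>1$, both $S(\infty;x)$ and $k(\infty)$ are positive, and*

$$S(t;x)-S(\infty;x)\sim\frac{k(\infty)\,S(\infty;x)}{(2\pi)^{d/2}(dH-1)}\,t^{1-dH}.\tag{17}$$

Relating escape probabilities to increments of the range is a classical idea [18, 19]. Its analogue for the maximum of FBM is used in Ref. [2]. The difficulty for FBM is to pass from the spatial average $k(t)$ to a fixed starting point, and we do this first.

#### 4.2.1. Survival probability and rate coefficient

The measure $Q=\int dx\,\mathbb P_x$ on two-sided paths is invariant under time shifts, because $B$ has stationary increments. Let $F_t$ be the event of a visit during $[0,1)$ and none during $[1,t]$. Then $k(t)=Q(F_t)$, so $k$ is nonincreasing. The Gaussian tail of $\sup_{[0,1]}|B|$ gives

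$$\mathbb P_x(\text{visit during }[0,1])\le Ce^{-c|x|^2}.\tag{18}$$

For $a>0$, the occupation time of $\mathcal K$ during $[0,t]$ has $Q$-integral $t|\mathcal K|$. Bounding its second moment and using the Cauchy–Schwarz inequality gives

$$V(t)\ge t^2\Big/\int_0^t\!\!\int_0^t\min\big(|\mathcal K|^{-1},|u-u'|^{-dH}\big)\,du\,du'.$$

For $dH<1$, letting $a\to0$ at $t=1$ shows that $v>0$. In all cases $V(t)\to\infty$, so $k(t)>0$. For $dH>1$ the bound is linear in $t$, so $k(\infty)>0$.

We now show that

$$\lim_{t\to\infty}\frac{S(t;x)}{k(t)}\ \text{ exists and lies in }(0,\infty)\qquad(dH\le1).\tag{19}$$

Here $H\le1/2$. Take $D=\mathbb R^d\setminus\mathcal K$ and write $G_n=G_{n,n+1}$. Let $P$ be the unit-time propagator for the cone $\mathbb R^d\setminus\{0\}$. It is self-adjoint, and by Sec. 3.2

$$e^\gamma P=\phi\,(\phi,\cdot)+J,\qquad\|\phi\|=1,\qquad J\phi=0,\qquad\|J\|<1.$$

In logarithmic time the target has radius $ae^{-Hs}$. A continuous path that avoids the origin on a compact interval stays a positive distance from it. The kernels of $G_n$ therefore increase to that of $P$, and dominated convergence gives $\|G_n-P\|\to0$.

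For $w\perp\phi$, define $T_nw\perp\phi$ by $G_n(\phi+w)\propto\phi+T_nw$. With $E_n=e^\gamma(G_n-P)$ and $\Pi$ the projection onto $\phi^\perp$,

$$T_nw=\frac{Jw+\Pi E_n(\phi+w)}{1+(\phi,E_n(\phi+w))}.$$

Consider the ball $\|w\|\le2e^\gamma/(\phi,1)$. On it, $T_n-J$ and its derivative tend to zero uniformly. Hence, for $m$ large and all $n\ge m$, $T_n$ maps the ball into itself and contracts distances by a factor at most $(1+\|J\|)/2$.

Let $n=\lfloor\ln t\rfloor$. Since $G_n1\le G_{n,\ln t}1\le1$, for large $t$ the function $G_{n,\ln t}1$ is a positive multiple of $\phi+w$ with $w$ in the ball. Therefore

$$u_t:=G_{m,\ln t}1\propto\phi+T_m\cdots T_{n-1}w.$$

The images of the ball under $T_m\cdots T_{n-1}$ are nested and their diameters tend to zero. So $u_t/(\phi,u_t)$ converges in $L^2(\mu)$ to a nonzero function $g_m\ge0$ supported in $\Omega_m$. The same holds for $m+1$, and $g_m\propto G_mg_{m+1}$. Positivity of the kernel then shows that $g_m>0$ almost everywhere on $\Omega_m$.

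By Eq. (7), $S(t;x)=(\psi_{x,m},u_t)$. In the same way $k(t)=(\Psi,u_t)$, where $\Psi$ is the integral over $x$ of the densities in (P2) for the event $F_{e^m}$. By Eqs. (6) and (18),

$$\|\Psi\|\le C\int dx\,\exp\big(-c|x|^2+Ce^{-2Hm}|x|^2\big),$$

which is finite for $m$ large. The function $\Psi$ is nonnegative and supported in $\Omega_m$. It is nonzero because $k(e^m)>0$. Thus $S/k\to(\psi_{x,m},g_m)/(\Psi,g_m)$, which proves Eq. (19).

#### 4.2.2. Case I: Compact exploration, $dH<1$

By self-similarity and compactness of $B[0,1]$,

$$V(t)=t^{dH}\,\mathbb E\big|B[0,1]+t^{-H}\mathcal K\big|\sim v\,t^{dH}.$$

Since $k$ is monotone, the monotone density theorem gives $k(t)\sim dH\,v\,t^{dH-1}$. Together with Eq. (19) this proves Eq. (15).

For a point target, Result 1 and isotropy give the stronger statement

$$S(t;x)=C\,|x|^{1/H-d}\,t^{dH-1}\big[1+O(t^{-\delta})\big].$$

#### 4.2.3. Case II: Marginal exploration, $dH=1$

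Condition on $\mathcal G=\sigma(B(t),t\ge0)$. For $n\ge1$, the vector $n^{-H}B(-n)$ is then Gaussian with some mean $M_n$ and covariance $\sigma_0^2I$. By self-similarity $\sigma_0$ does not depend on $n$, and by (G4) and time reversal it is positive. Let $g$ be the centred Gaussian density with this covariance. Since $n^{dH}=n$,

$$\mathbb P_x(\mathbf x(-n)\in\mathcal K\mid\mathcal G)=\frac{|\mathcal K|}n\Big[g(M_n)+O\big((1+|x|)n^{-H}\big)\Big].\tag{20}$$

This probability is also at most $C/n$, uniformly in $x$. Moreover $\mathbb Eg(M_n)=(2\pi)^{-d/2}$.

For integer $T$, put $q_T=\sum_{n=0}^{T-1}Q(\mathbf x(-n)\in\mathcal K,F_T)$. After a time shift, the $n$th event states that $\mathbf x(0)\in\mathcal K$, with a visit during $[n,n+1)$ and none during $[n+1,n+T]$. These events are disjoint, so $q_T\le|\mathcal K|$.

Conversely, classify the paths with $\mathbf x(0)\in\mathcal K$ by the last interval $[n,n+1)$, $n<2T$, that contains a visit. The terms with $n<T$ contribute at most $q_T$. By the bound $C/n$, the others contribute at most $CT^{-1}[V(1)+\sum_{j<T}k(j)]$. Hence

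$$|\mathcal K|-CV(T)/T\le q_T\le|\mathcal K|.\tag{21}$$

To evaluate $q_T$, consider $U_T=\sum_{n=1}^{T-1}g(M_n)/n$. It is at most $C\ln T$ and has mean $(2\pi)^{-d/2}\ln T+O(1)$. Conditional expectation reduces variance, and $r(s)\le e^{-H|s|}$ by Eq. (4). So, for any unit vectors $e_n$,

$$\operatorname{Var}\sum_{n<T}\frac{e_n\cdot M_n}n\le\sum_{n,n'<T}\frac{r(\ln(n/n'))}{nn'}\le C\ln T.$$

As $g$ is Lipschitz, (G3) applies to $U_T$ with $\sigma^2=C\ln T$. For fixed $\eta>0$, the event $|U_T-\mathbb EU_T|>\eta\ln T$ thus has probability at most $2T^{-c\eta^2}$. By Eq. (18) and the Cauchy–Schwarz inequality, its intersection with $F_T$ has $Q$-measure $O(T^{-c\eta^2/2})$.

The error terms in Eq. (20) sum to $O(1+|x|)$. Splitting at $|x|=\sqrt{\ln T}$ gives

$$\int dx\,(1+|x|)\,\mathbb P_x(F_T)\le(1+\sqrt{\ln T})\,k(T)+o(1).$$

The term $n=0$ of $q_T$ is at most $k(T)$. Altogether,

$$q_T=|\mathcal K|\,k(T)\ln T\,\big[(2\pi)^{-d/2}+O(\eta)+o(1)\big]+o(1).$$

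The upper bound in Eq. (21) now gives $k(T)=O(1/\ln T)$, and hence $V(T)/T\to0$. The two bounds together give $k(T)\ln T\to(2\pi)^{d/2}$, since $\eta$ is arbitrary. Monotonicity of $k$ and Eq. (19) prove Eq. (16).

#### 4.2.4. Case III: Non-compact exploration, $dH>1$

We first show that, for $1\le j\le n-2$,

$$\mathbb P_x(\text{visits during both }[j,j+1]\text{ and }[n,n+1])\le C\,[j(n-j)]^{-dH}.\tag{22}$$

Rescale a fixed smooth step to obtain $f_1$, rising from 0 to 1 within $(0,j)$, and $f_2$, rising within $(j+1,n)$. The squared Cameron–Martin norm for FBM is proportional to $\int|\widehat{f'}(\omega)|^2|\omega|^{2H-1}d\omega$. Hence $\|f_1\|\le Cj^{-H}$ and $\|f_2\|\le C(n-j)^{-H}$.

Decompose $B=\zeta_1f_1+\zeta_2f_2+\tilde B$, with $(\zeta_1,\zeta_2)$ independent of $\tilde B$. In each coordinate the covariance of $(\zeta_1,\zeta_2)$ is the inverse Gram matrix of $f_1,f_2$. Its joint density is therefore at most $C(\|f_1\|\|f_2\|)^d$.

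Given $\tilde B$, the two visits confine $\zeta_1$ and $\zeta_1+\zeta_2$ to two sets. Their volumes are those swept by $B$ during the two unit intervals, and these have bounded second moments. This proves Eq. (22).

With a single step, the same argument bounds the probability of a visit during $[n,n+1]$ by $Cn^{-dH}$. This is summable. So for some $L$ there is, with positive probability, no visit outside $(1/L,L)$. Property (P3) then gives $S(\infty;x)>0$.

The difference $S(n;x)-S(n+1;x)$ is the probability of a visit during $(n,n+1]$ and none during $[0,n]$. Fix an integer $L\ge2$ and drop the constraint on $(L,n-L)$. By Eq. (22), this changes the probability by at most $CL^{1-dH}n^{-dH}$.

The remaining event is $A_L\cap\{\mathbf x(n)\in W_n\}$, where $A_L$ denotes survival up to time $L$. The set $W_n$ consists of the positions $\mathbf x(n)$ for which the increments on $[n-L,n+1]$ produce a visit during $(n,n+1]$ and none during $[n-L,n]$. Its mean volume is $V(L+1)-V(L)=k(L+1)$.

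Condition on the increments in $[0,L]$ and in $[n-L,n+1]$. We claim that the conditional mean of $n^{-H}B(n)$ tends to zero in mean square, so that its conditional covariance tends to $I$. By scaling, this mean is distributed as the projection of $B(1)$ onto the increments in $[0,L/n]$ and $[1-L/n,1+1/n]$. These subspaces decrease, so it suffices to show that their intersection is trivial.

The spectral representation embeds the span of the increments isometrically in $L^2(|\omega|^{1-2H}d\omega)$, and convergence there implies convergence as tempered distributions. An element of the intersection is thus the Fourier transform of a distribution supported in $\{0,1\}$. It has the form $p_0(\omega)+e^{i\omega}p_1(\omega)$ with polynomials $p_0,p_1$. Since $1-2H>-1$, square integrability forces it to vanish. This proves the claim.

The set $W_n$ lies in a ball whose radius has bounded moments of all orders. Integrating the conditional density of $\mathbf x(n)$ over $W_n$ therefore gives

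$$n^{dH}\,\mathbb P_x(A_L,\ \mathbf x(n)\in W_n)=(2\pi)^{-d/2}\,\mathbb E\big[1_{A_L}|W_n|\big]+o(1).$$

The increments of FBM are stationary and Gaussian with correlations tending to zero, hence mixing. So the expectation tends to $S(L;x)\,k(L+1)$. Letting $L\to\infty$, we obtain

$$S(n;x)-S(n+1;x)\sim(2\pi)^{-d/2}\,k(\infty)\,S(\infty;x)\,n^{-dH}.$$

Summation over $n$ and monotonicity of $S$ prove Eq. (17). ∎

For Brownian motion, Eq. (16) reproduces the known planar law $V(t)\sim2\pi t/\ln t$ [19]. In $d=3$, with $k(\infty)=2\pi a$ and $S(\infty;x)=1-a/|x|$, Eq. (17) agrees with the exact solution for an absorbing sphere.

## 5. Conclusions

We showed that FBM in logarithmic time is a function of a Markov process whose absorbing propagator is compact. The survival probability in any cone is consequently a pure power law, up to an algebraically small correction.

The two multi-dimensional predictions of Ref. [6] fare differently. The target search laws (2) are exact for all $d\ge2$ and $0<\alpha<2$. The deviations seen in three-dimensional simulations therefore cannot reflect the long-time limit of continuous FBM with a fixed spherical target, although we have not identified their origin. The wedge formula (1) fails for every $\alpha\ne1$, and it is replaced by Eq. (10) in narrow wedges and by Eq. (14) for strong subdiffusion.

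We have not found a closed form for $\gamma(\Theta)$ at general $\Theta$ and $\alpha$, nor for the amplitudes $h(x)$. The exponent is now given by the principal eigenvalue of an explicit operator, which offers a starting point for computing it.
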